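\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\fm}{\mathfrak m}
\newcommand{\opp}{\operatorname{opp}}
\newcommand{\CMreg}{\operatorname{CMreg}}
\newcommand{\Extreg}{\operatorname{Ext.reg}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Gr}{\operatorname{\mathsf{Gr}}}
\newcommand{\Dbfg}{\mathsf{D}^{\mathrm b}_{\mathrm{fg}}}
\newcommand{\RGam}{\mathrm{R}\Gamma}
\newcommand{\Hm}{\mathrm{H}_{\fm}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\w}{\operatorname{w}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Observation}[Lemma]{Observation}

\begin{document}

\title[Linear truncations]{Linear truncations without local duality}
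\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of J\o rgensen's theorem on linear
resolutions of truncated modules over non-commutative Koszul algebras.
It uses neither local duality nor spectral sequences.  The dualizing
complex only serves to exchange $\Ext(k,-)$ with $\Ext(-,k)$, and the
rest is a count of degrees in minimal resolutions.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

\noindent
Over a sufficiently good graded algebra, a finitely generated module
acquires a linear free resolution once its components of low degree
are discarded.  Eisenbud and Goto proved this for polynomial algebras
\cite[prop.\ p.\ 89]{EG}, Avramov and Eisenbud for commutative Koszul
algebras \cite[cor.\ 2]{AE}, and J\o rgensen in an AS-regular setting
\cite[thm.\ 2.6]{J99}.

These results were united by J\o rgensen in \cite[thm.\ 3.1]{J04}: If
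$A$ is a Koszul algebra as in setup \ref{set:blanket} and $M \neq 0$
is a finitely generated graded module, then the Castelnuovo-Mumford
regularity $\CMreg M$ is finite, and $M_{\geq s}(s)$ has a linear
resolution for every $s \geq \CMreg M$.

The proof in \cite{J04} replaces $M$ by the complex $\RGam_{\fm}M$.
This is justified by writing $\RGam_{\fm}$ as a derived tensor product
and invoking Van den Bergh's comparison of left and right local
cohomology \cite[cor.\ 4.8]{VdB}.  A spectral sequence then bounds the
degrees of the syzygies, and the local duality theorem shows that
$\CMreg M$ is finite.  The bound on syzygies was later extended in
\cite{JDG}, \cite{KWZ}, \cite{WY1}, and \cite{WY2}.

This note proves the full statement, theorem \ref{thm:linear} below,
with none of these tools.  The idea is that duality turns the required
bound into a triviality.  Let $G$ be the minimal free resolution of
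the dual of $M$.  Its generators are dual to $\Ext_A(k,M)$, so a look
at socles shows that $G$ begins in total degree $-\CMreg M$.  If $K$
is the linear resolution of $k$, then no term of $\Hom(K,G)$ begins
any lower.  But this complex computes $\Ext_A(M,k)$.

The intermediate statements are known, and the contribution is the
direct route through them.  The closest work is that of Wu and Yi
\cite{WY1}, \cite{WY2}, who also compare regularities across the
duality, in greater generality and with estimates obtained from
spectral sequences.  The description of $\CMreg M$ by $\Ext_A(k,M)$ is
in \cite{CD} and \cite{Ng} for commutative algebras, and in
\cite[thm.\ 3.16]{WY1} for algebras with a balanced dualizing complex.
Here it comes from the elementary lemma \ref{lem:socle}, a form of
Nakayama's lemma; compare \cite[lem.\ 5.2]{DW}.  The exchange of Betti
and Bass numbers under duality is classical in commutative algebra,
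see \cite{F}.  Counting degrees term by term against a resolution of
$k$ appears in \cite[sec.\ 4]{JDG}, and the last step, in section
\ref{sec:linear}, is a standard Koszul complex argument.

\begin{Setup}
\label{set:blanket}
Fix a field $k$ and a connected $\mathbb N$-graded $k$-algebra $A$,
noetherian on both sides, with a balanced dualizing complex $R$.  Put
$\fm = A_{\geq 1}$.
\end{Setup}

Modules are graded, and are left modules unless otherwise stated;
right modules are viewed as modules over $A^{\opp}$.  An element is
torsion if some $A_{\geq n}$ annihilates it, $\Gamma_{\fm}$ takes the
torsion submodule, and $\Hm$ is local cohomology.  The cohomology of a
complex $X$ is $\h X$, and $\Dbfg(\Gr A)$ is the derived category of
complexes for which $\h X$ is bounded and finitely generated.  The
space $\Ext^m_A(X,Y)_j$ consists of the morphisms
$X \rightarrow Y(j)[m]$ in the derived category.

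An element of cohomological degree $m$ and internal degree $j$ is said
to have {\em weight} $m+j$.  For a bigraded vector space $V$, put
\[
  \w(V) = \sup \{\, m+j \mid V^m_j \neq 0 \,\},
\]
so $\w(0) = -\infty$.  Differentials raise weight by one, and
multiplication by $\fm$ raises it by at least one.  The Matlis dual
$V'$, given by $(V')^m_j = \Hom_k(V^{-m}_{-j},k)$, changes the signs
of the weights.

I use minimal resolutions of the two usual kinds.  In a minimal
injective resolution, the cycles are essential in each term.  A
minimal free resolution of an object of $\Dbfg(\Gr A^{\opp})$ is a
bounded above complex $G$ of finitely generated free modules with
$\partial G \subseteq G\fm$, and similarly on the left.

\section{Preparatory results}
\label{sec:background}

By \cite[dfns.\ 3.3 and 4.1]{Ye}, the hypothesis on $R$ means the
following.  It is a bounded complex of bimodules, with finite
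injective dimension and finitely generated cohomology on either side,
and the natural morphisms from $A$ to $\RHom_A(R,R)$ and
$\RHom_{A^{\opp}}(R,R)$ are isomorphisms.  To be balanced, it must
also satisfy $\RGam_{\fm}R \cong A' \cong \RGam_{\fm^{\opp}}R$.

The only theorem I quote is the basic property shared by all dualizing
complexes, balanced or not: {\em The functor
\[
  D = \RHom_A(-,R) : \Dbfg(\Gr A) \longrightarrow \Dbfg(\Gr A^{\opp})
\]
is a contravariant equivalence.}  See \cite[props.\ 3.4 and 3.5]{Ye}
and also \cite[prop.\ 1.3]{YZ}.

\begin{Proposition}
\label{prp:exchange}
For a finitely generated module $M$ there are isomorphisms of bigraded
vector spaces
\[
  \Ext_A(k,M) \cong \Ext_{A^{\opp}}(DM,k), \qquad
  \Ext_A(M,k) \cong \Ext_{A^{\opp}}(k,DM).
\]
\end{Proposition}

\begin{proof}
The equivalence $D$ reverses both shifts, so it gives
$\Ext_A^m(X,Y)_j \cong \Ext_{A^{\opp}}^m(DY,DX)_j$.  It is therefore
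enough to see $Dk \cong k$.

Let $J$ be an injective resolution of $R$ over $A$.  As $A$ is
noetherian, $\Gamma_{\fm}$ preserves injective modules, so
$\Gamma_{\fm}J$ is an injective resolution of
$\RGam_{\fm}R \cong A'$.  The module $A'$ is itself injective, whence
\[
  \h Dk = \h\Hom_A(k,J) = \h\Hom_A(k,\Gamma_{\fm}J)
  \cong \Hom_A(k,A').
\]
This space is one-dimensional and lies in bidegree $(0,0)$, which
forces $Dk \cong k$.
\end{proof}

\begin{Lemma}
\label{lem:socle}
Let $T$ be a bounded below complex of torsion modules whose
differential vanishes on the socle
$S = \{\, x \in T \mid \fm x = 0 \,\}$.  Then
\[
  \w(\h T) = \w(T) = \w(S).
\]
\end{Lemma}

\begin{proof}
If $y \neq 0$ is a homogeneous element of $T^m$, then $Ay$ has a
highest non-zero component, and this lies in $S^m$.  So
$\w(T^m) = \w(S^m)$ for each $m$, and $\w(\h T) \leq \w(T) = \w(S)$.

Now suppose $\w(\h T) \leq p < \w(S)$ for an integer $p$.  Take the
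least $m$ for which $S^m$ has a homogeneous element $x \neq 0$ of
weight $> p$.  Since $x$ is a cycle and $\w(\h T) \leq p$, I can write
$x = \partial y$ with $y \in T^{m-1}$ homogeneous of weight $\geq p$.
The choice of $m$ gives $\w(T^{m-1}) = \w(S^{m-1}) \leq p$, so
$\fm y = 0$.  Then $y \in S$ and $x = \partial y = 0$, a
contradiction.
\end{proof}

\section{Comparison of regularities}
\label{sec:regularity}

In terms of weights, the invariants of \cite[sec.\ 2]{J04} read as
follows.

\begin{Definition}
\label{dfn:reg}
For a finitely generated module $M$, put
\[
  \CMreg M = \w(\Hm(M)), \qquad \Extreg M = \w(\Tor^A(k,M)),
\]
where $\Tor_m$ is placed in cohomological degree $-m$.  A free
resolution is {\em linear} if all its generators have weight $0$, and
$A$ is {\em Koszul} if the minimal free resolution of $k$ is linear.
\end{Definition}

\begin{Observation}
\label{obs:Tor}
If $F$ is the minimal free resolution of $M$, then
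$\Tor^A(k,M) \cong F/\fm F$ and $\Ext_A(M,k) \cong (F/\fm F)'$.  So
the weights in $\Tor^A(k,M)$ are those of the generators of $F$, and
the weights in $\Ext_A(M,k)$ are their negatives.

In particular, the Koszul property can be read from $\Tor^A(k,k)$, so
it is left-right symmetric.  I write $K$ for the minimal free
resolution of the right module $k$.
\end{Observation}

\begin{Theorem}
\label{thm:bound}
Let $A$ be Koszul and let $M \neq 0$ be a finitely generated module.
Then $\CMreg M$ is finite and $\Extreg M \leq \CMreg M$.
\end{Theorem}

\begin{proof}
Let $I$ be the minimal injective resolution of $M$, and let $G$ be the
minimal free resolution of $DM$.  Both $\Gamma_{\fm}I$ and $G'$ are
bounded below complexes of torsion modules.  Their socles are
$\Hom_A(k,I)$ and $\Hom_{A^{\opp}}(G,k)$, on which the differentials
vanish by minimality.  These socles are therefore $\Ext_A(k,M)$ and
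$\Ext_{A^{\opp}}(DM,k)$, and
\begin{align*}
  \CMreg M = \w(\h \Gamma_{\fm}I)
  & \stackrel{\rm (a)}{=} \w(\Ext_A(k,M)) \\
  & \stackrel{\rm (b)}{=} \w(\Ext_{A^{\opp}}(DM,k)) \\
  & \stackrel{\rm (c)}{=} \w(G') = \w(\h G').
\end{align*}
Line (a) is lemma \ref{lem:socle} for $\Gamma_{\fm}I$, line (b) is
proposition \ref{prp:exchange}, and line (c) is lemma \ref{lem:socle}
for $G'$.

Call this common value $p$.  It is finite, because
$\h G \cong \h DM$ is non-zero and finitely generated, and so has a
least weight.  Moreover, $\w(G') = p$ shows that {\em $G$ is zero in
all weights $< -p$.}

The other half of proposition \ref{prp:exchange} gives
\[
  \Ext_A(M,k) \cong \Ext_{A^{\opp}}(k,DM) \cong \h\Hom_{A^{\opp}}(K,G).
\]
The generators of $K$ have weight $0$, so a homogeneous element of
$\Hom_{A^{\opp}}(K,G)$ of weight $u$ sends them to elements of $G$ of
weight $u$.  If $u < -p$, it must be zero.  Hence $\Ext_A(M,k)$
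vanishes in weights $< -p$, and this means $\Extreg M \leq p$ by
observation \ref{obs:Tor}.
\end{proof}

\begin{Observation}
The Koszul property entered only in the last paragraph.  If the
generators of $K$ have weights $\leq r$, that paragraph gives
$\Extreg M \leq p + r$.  Also, $M$ could have been any non-zero object
of $\Dbfg(\Gr A)$.  So the same proof yields the general inequality
$\Extreg M \leq \CMreg M + \Extreg k$ of \cite[thm.\ 2.5]{J04}.
\end{Observation}

\section{Linear resolutions of truncations}
\label{sec:linear}

It remains to truncate.  The algebra $A$ is still as in setup
\ref{set:blanket}.

\begin{Theorem}[{J\o rgensen \cite[thm.\ 3.1]{J04}}]
\label{thm:linear}
Let $A$ be Koszul and let $M \neq 0$ be a finitely generated graded
module.  Then $\CMreg M$ is finite, and for each integer
$s \geq \CMreg M$, the module $M_{\geq s}(s)$ has a linear minimal
free resolution.
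\end{Theorem}

\begin{proof}
By theorem \ref{thm:bound}, the number $\CMreg M$ is finite and
$\Tor^A(k,M) = \h(K \otimes_A M)$ vanishes in weights $> s$.

Since $K$ is free on generators of weight $0$, the subcomplex
$K \otimes_A M_{\geq s}$ is exactly the part of $K \otimes_A M$ of
weight $\geq s$.  Its cohomology is thus zero in weights $< s$.
Cohomology in weight $u$ involves only the weights $u-1$, $u$, and
$u+1$ of a complex, so in weights $u > s$ the subcomplex has the same
cohomology as $K \otimes_A M$, namely zero.

Hence $\Tor^A(k,M_{\geq s})$ is concentrated in weight $s$, and
$\Tor^A(k,M_{\geq s}(s))$ in weight $0$.  By observation
\ref{obs:Tor}, this is the required linearity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} L.~L.~Avramov and D.~Eisenbud, {\it Regularity of modules
over a Koszul algebra}, J. Algebra {\bf 153} (1992), 85--90.

\bibitem{CD} M.~Chardin and K.~Divaani-Aazar, {\it Generalized local
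cohomology and regularity of Ext modules}, J. Algebra {\bf 319}
(2008), 4780--4797.

\bibitem{DW} Z.-C.~Dong and Q.-S.~Wu, {\it Non-commutative
Castelnuovo-Mumford regularity and AS-regular algebras}, J. Algebra
{\bf 322} (2009), 122--136.

\bibitem{EG} D.~Eisenbud and S.~Goto, {\it Linear free resolutions and
minimal multiplicity}, J. Algebra {\bf 88} (1984), 89--133.

\bibitem{F} H.-B.~Foxby, {\it Isomorphisms between complexes with
applications to the homological theory of modules}, Math. Scand.
{\bf 40} (1977), 5--19.

\bibitem{J99} P.~J\o rgensen, {\it Non-commutative Castelnuovo-Mumford
regularity}, Math. Proc. Cambridge Philos. Soc. {\bf 125} (1999),
203--221.

\bibitem{J04} P.~J\o rgensen, {\it Linear free resolutions over
non-commutative algebras}, Compositio Math. {\bf 140} (2004),
1053--1058; arXiv:math/0307304.

\bibitem{JDG} P.~J\o rgensen, {\it Duality for cochain DG algebras},
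arXiv:1012.3888.

\bibitem{KWZ} E.~Kirkman, R.~Won, and J.~J.~Zhang, {\it Weighted
homological regularities}, arXiv:2204.06679.

\bibitem{Ng} H.~D.~Nguyen, {\it Regularity bounds for complexes and
their homology}, arXiv:1311.2572.

\bibitem{VdB} M.~Van den Bergh, {\it Existence theorems for dualizing
complexes over non-commutative graded and filtered rings}, J. Algebra
{\bf 195} (1997), 662--679.

\bibitem{WY1} Q.-S.~Wu and B.~Yi, {\it Numerical homological
regularities over positively graded algebras}; numbering as quoted in
\cite{WY2}.

\bibitem{WY2} Q.-S.~Wu and B.~Yi, {\it Weighted numerical homological
regularities over positively graded algebras}, arXiv:2611.30476.

\bibitem{Ye} A.~Yekutieli, {\it Dualizing complexes over
noncommutative graded algebras}, J. Algebra {\bf 153} (1992), 41--84.

\bibitem{YZ} A.~Yekutieli and J.~J.~Zhang, {\it Rings with Auslander
dualizing complexes}, J. Algebra {\bf 213} (1999), 1--51.

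\end{thebibliography}

\end{document}
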